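\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rt}{\mathbf v}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the strong coupling between\\ random planar maps and mated-CRT maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

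\begin{document}
\maketitle

\begin{abstract}
Gwynne, Holden and Sun showed that the uniform infinite planar triangulation, and the infinite planar maps weighted by spanning trees, bipolar orientations or Schnyder woods, can each be coupled with a mated-CRT map so that the portions encoded by the times in $[-n,n]$ are roughly isometric. In their coupling, the edges of either map correspond to paths of length $O((\log n)^4)$ in the other, and each vertex lies on $O((\log n)^7)$ of these paths. We give a short proof which treats all of the maps together and lowers the two exponents to $2$ and $6$.

The idea is to compare distances in the trees being mated, instead of comparing the adjacency relations of the maps. Tree distances are stable under uniform perturbations of the encoding walk, and the bijections enter only through three simple incidence properties.
\end{abstract}

\tableofcontents

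\section{Introduction}

\subsection{Overview}

A \emph{mating-of-trees bijection} builds a decorated planar map from a walk in $\Z^2$. Each coordinate of the walk codes a tree, and the steps of the walk say how to sew the two trees together. A similar construction applied to a correlated planar Brownian motion gives the \emph{mated-CRT map}, which can be analyzed using Liouville quantum gravity~\cite{DMS21}.

The main theorem of Gwynne, Holden and Sun~\cite[Theorems 1.5 and 1.9]{GHS20} connects the two constructions. For five families of random planar maps, a strong coupling of the walk with Brownian motion makes the map roughly isometric to the mated-CRT map, up to polylogarithmic factors. We give a new proof of this theorem for all five families, including the bounds on the overlap of paths.

Our argument has two parts. First, the strong coupling changes distances in each tree by $O(\log n)$, and two times at tree distance $O(\log n)$ are joined in the mated-CRT map by a path which follows running minima. Second, each step of the walk contributes a small connected set of vertices to the discrete map, which we call a \emph{cell}. The cells along a path in either tree form a connected set. Conversely, the steps whose cells contain a given vertex are connected to one another through the trees. These facts let us route the edges of either map through the other.

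Section~\ref{sec-coupling} contains the first part and Section~\ref{sec-comb} the second. Beyond the bijections and textbook facts, the proof of the coupling theorem uses two outside results: Zaitsev's strong approximation theorem and, for the uniform triangulation only, the Angel--Schramm bound on the degree of the root. Both are also inputs to the original proof.

\subsection{Background and context}

\subsubsection{The mated-CRT map}

Fix $\gamma\in(0,2)$. Let $Z=(L,R)$ be a two-sided planar Brownian motion whose coordinates are standard and have correlation $-\cos(\pi\gamma^2/4)$. The mated-CRT map $\cG$ has vertex set $\Z$. Two integers $i<j$ are adjacent if, for $B=L$ or for $B=R$,
\begin{equation}\label{eqn-adj}
\max\Big(\min_{[i-1,i]}B,\ \min_{[j-1,j]}B\Big)\le \min_{[i,j-1]}B .
\end{equation}
Consecutive integers are always adjacent. We write $\cG_n$ for the subgraph induced on $[-n,n]\cap\Z$.

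\subsubsection{Earlier work}

The plan of transferring distances through the strong coupling of~\cite{KMT76,Zai98} is due to~\cite{GHS20}; see also the survey~\cite{GHS23}. The proof there compares $\cG$ with an auxiliary graph defined by a discrete version of~\eqref{eqn-adj}, and then relates this graph to each map by a separate argument. For spanning trees it is identified with the dual of a triangulation. The uniform triangulation is reduced to that case by a time change and a sequence of contractions. For bipolar orientations, the adjacency rule is modified and the neighborhood of a vertex is described exactly in terms of the walk. Lemma~\ref{lem-cells} below replaces all of these arguments.

The pseudometric~\eqref{eqn-d} and its stability under uniform perturbations are standard in the theory of real trees~\cite[Section 2]{LG05}. The stopping-time argument in Lemma~\ref{lem-bm} is adapted from~\cite[Lemma 2.3]{GHS20}. That lemma counts visits to a fixed strip, whereas ours measures height above the running minimum, which leads to shorter paths.

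The coupling theorem is an input to the study of random walk~\cite{GM21,GH20} and volume growth~\cite{DG20} on these maps. Borga, Gwynne and Wang~\cite{BGW26} use a strong coupling to compare directed distances. For tree-weighted maps, Holden~\cite{Hol26} constructs a different coupling, with a variant of the mated-CRT map, under which a typical edge is stretched by a bounded amount. We do not know of another proof of the theorem covering the five families.

\subsection{Basic notation}

Throughout, $n\ge2$ and $A>0$ are given, and
\[
I:=[-n,n]\cap\Z,\qquad \ell:=\log n .
\]
Constants in $O(\cdot)$ are deterministic and depend only on $A$ and the law of the walk. For a graph $G$, we write $\cV(G)$ for its vertex set, $\dist(\cdot,\cdot\,;G)$ for its graph distance, and $\mathcal B_r(v;G)$ for the set of vertices within distance $r$ of $v$. Paths may have length zero.

For a continuous function $f:\R\to\R$, let $m_f(s,t)$ be its minimum between $s$ and $t$, and let
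\begin{equation}\label{eqn-d}
d_f(s,t):=f(s)+f(t)-2m_f(s,t).
\end{equation}
This is a pseudometric. If $|f-g|\le\delta$ on an interval, then $|d_f-d_g|\le4\delta$ on that interval.

\subsection{Main results}\label{sec-results}

Let $\cZ=(\cL,\cR)$ be a two-sided walk in $\Z^2$ with $\cZ_0=0$ and i.i.d.\ increments. Let $M$ be the infinite decorated map sewn from $\cZ$, with root vertex $\rt$, in one of the following cases.
\begin{enumerate}
\item \emph{Spanning-tree weighted map} ($\gamma=\sqrt2$). The increments are uniform on $\{(\pm1,0),(0,\pm1)\}$.
\item \emph{Uniform infinite planar triangulation} (UIPT) of type II, with critical site percolation ($\gamma=\sqrt{8/3}$). The increments are uniform on $\{(1,0),(0,1),(-1,-1)\}$.
\item \emph{Uniform bipolar-oriented map} ($\gamma=\sqrt{4/3}$). The increment is $(-1,1)$ with probability $1/2$, and $(i,-j)$ with probability $2^{-i-j-3}$ for $i,j\ge0$.
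\item \emph{Bipolar-oriented maps with other face weights} ($\gamma<\sqrt2$). The increments take values in the same set as in case 3. They have any centered law with an exponential moment and correlation $-\cos(\pi\gamma^2/4)$.
\item \emph{Schnyder-wood decorated triangulation} ($\gamma=1$). The increment is $(-1,1)$ with probability $1/2$, and $(1,-j)$ with probability $2^{-j-2}$ for $j\ge0$.
\end{enumerate}
These are the five settings of~\cite{GHS20}. In each, the increments are centered, have an exponential moment, and have correlation $-\cos(\pi\gamma^2/4)$. That the maps are local limits of the corresponding finite models is a separate fact~\cite{She16,Che17,BHS23,GHS20}, which we use only in case 2.

In Section~\ref{sec-sewing} we recall the finite map $M_n$ built by the steps in $I$. We also define the cells $K_t\subset\cV(M_n)$, $t\in I$, which cover $\cV(M_n)$ and satisfy $\rt\in K_0$. Call functions $\phi:\cV(M_n)\to I$ and $\psi:I\to\cV(M_n)$ \emph{admissible} if
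\[
v\in K_{\phi(v)}\quad\text{and}\quad \psi(t)\in K_t\qquad\text{for all $v$ and $t$.}
\]
The root-preserving functions $\phi_n,\psi_n$ of~\cite{GHS20} are admissible (Remark~\ref{rem-conventions}).

A function $f$ from a metric space $(S,d)$ to a metric space $(S',d')$ is an \emph{$(a,b,c)$-rough isometry} if every point of $S'$ is within distance $c$ of $f(S)$ and
\[
a^{-1}d(x,y)-b\le d'(f(x),f(y))\le a\,d(x,y)+b\qquad\text{for all }x,y\in S.
\]

\begin{thm}\label{thm-rough}
In each of the five cases, for every $A>0$ there is $C>0$ with the following property. For every $n\ge2$, one can couple $\cZ$ and $Z$ so that with probability $1-O(n^{-A})$, all admissible $\phi$ and $\psi$ are $(C\ell^2,2,C\ell^2)$-rough isometries between $M_n$ and $\cG_n$.
\end{thm}

\subsection{A stronger statement about paths}

\begin{thm}\label{thm-paths}
In each of the five cases, for every $A>0$ there is $C>0$ with the following property. For every $n\ge2$, one can couple $\cZ$ and $Z$ so that with probability $1-O(n^{-A})$, the following holds for all admissible $\phi$ and $\psi$.
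\begin{enumerate}
\item To each pair of adjacent vertices $v,w$ of $M_n$ one can assign a path in $\cG_n$ from $\phi(v)$ to $\phi(w)$, of length at most $C\ell^2$, so that no vertex lies on more than $C\ell^6$ of these paths.
\item To each pair of adjacent vertices $i,j$ of $\cG_n$ one can assign a path in $M_n$ from $\psi(i)$ to $\psi(j)$, of length at most $C\ell^2$, so that no vertex lies on more than $C\ell^5$ of these paths.
\item For all $v$ and $i$, both $\dist(\psi(\phi(v)),v;M_n)$ and $\dist(\phi(\psi(i)),i;\cG_n)$ are at most $C\ell^2$.
\end{enumerate}
\end{thm}

Theorems 1.5 and 1.9 of~\cite{GHS20} are these two statements for $\phi_n,\psi_n$, with $\ell^4$ in place of $\ell^2$ and $\ell^7$ in place of $\ell^6$ and $\ell^5$.

\begin{proof}[Proof of Theorem~\ref{thm-rough}, given Theorem~\ref{thm-paths}]
Put $a=C\ell^2$. Summing conditions 1 and 2 along geodesics shows that $\phi$ and $\psi$ are $a$-Lipschitz. By condition 3, every $i\in I$ is within distance $a$ of the image of $\phi$, and
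\[
\dist(v,w;M_n)\le \dist(\psi(\phi(v)),\psi(\phi(w));M_n)+2a\le a\dist(\phi(v),\phi(w);\cG_n)+2a .
\]
The argument for $\psi$ is symmetric.
\end{proof}

\subsection{Volumes of metric balls}

The following consequence concerns the infinite maps. It is proved in Section~\ref{sec-balls}.

\begin{cor}\label{cor-balls}
In each of the five cases, for every $A>0$ there is $C>0$ such that for every integer $r\ge2$ there is a coupling under which, with probability $1-O(r^{-A})$,
\[
a^{-1}\,\#\mathcal B_{r/a}(0;\cG)\le\#\mathcal B_r(\rt;M)\le a\,\#\mathcal B_{ar}(0;\cG),\qquad a=C(\log r)^2 .
\]
\end{cor}

The volume estimates~\cite[Theorems 1.6 and 1.8]{GHS20} follow on inserting the known bounds for balls in $\cG$~\cite[Theorem 1.10]{GHS19} and in the UIPT~\cite{Ang03}.

\section{Comparing tree distances via strong coupling}\label{sec-coupling}

Extend $\cZ$ to $\R$ by linear interpolation. For $t\in\Z$, \emph{step $t$} means the time interval $[t-1,t]$.

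Let $X$ be $\cL$ or $\cR$. A \emph{site} of $X$ is an equivalence class of $\{t\in\R:X_t\in\Z\}$ under the relation $d_X(s,t)=0$. Its \emph{height} is the common value of $X$. Joining sites at distance $1$ gives the usual tree $\cT_X$ with contour function $X$, and its graph distance is $d_X$. Almost surely $X$ is unbounded below in both time directions. Hence each site has exactly one lower neighbor, its \emph{parent}, and the contour crosses each edge twice. We regard $\cT_\cL$ and $\cT_\cR$ as disjoint.

For $t\in\Z$, let $x_t\in\cT_\cL$ and $y_t\in\cT_\cR$ be the sites containing $t$. Step $t$ \emph{visits} the sites which meet $[t-1,t]$. These are the sites on the geodesic from $x_{t-1}$ to $x_t$ and on the geodesic from $y_{t-1}$ to $y_t$.

\begin{prop}\label{prop-coupling}
One can couple $\cZ$ and $Z$ so that with probability $1-O(n^{-A})$, the following holds for all $i\in I$, $r\ge\ell$ and $X\in\{\cL,\cR\}$.
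\begin{enumerate}[label=(\alph*)]
\item Each step in $I$ visits $O(\ell)$ sites, and each site is visited by $O(\ell)$ steps in $I$.
\item There are $O(r^3)$ integers $j\in I$ with $d_X(i,j)\le r$.
\item The vertex $i$ has $O(\ell)$ neighbors $j>i$ in $\cG_n$, and each satisfies $\min(d_\cL(i,j),d_\cR(i,j))=O(\ell)$.
\item If $j\in I$ and $d_X(i,j)\le r$, then $i$ and $j$ are joined in $\cG_n$ by a path of length $O(r)$, all of whose vertices $k$ satisfy $d_X(i,k)=O(r)$.
\end{enumerate}
\end{prop}

Parts (b)--(d) come from a single estimate. For a two-sided standard Brownian motion $B$, an integer $i$, and $h,r\ge0$, let
\[
D_B(i;h,r):=\big\{j\in\Z:\ \text{some $t\in[j-1,j]$ has } B_t-m_B(i,t)\le h\text{ and }B_i-m_B(i,t)\le r\big\}.
\]

\begin{lem}\label{lem-bm}
There is a universal $q<1$ such that for every integer $k\ge1$,
\[
\PP\big[\#D_B(i;h,r)>6k(1+h)^2\big]\le 2e^rq^k .
\]
\end{lem}

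\begin{proof}
Take $i=0$ and consider the times $t\ge0$; negative times are symmetric. Let $\tau_0=0$, and let $\tau_{u+1}$ be the first time $t\ge\tau_u+(1+h)^2$ at which $B_t-m_B(0,t)\le h$. Every $t\ge0$ satisfying this last inequality lies in one of the intervals $[\tau_u,\tau_u+(1+h)^2]$.

Call such an interval a success if the increment of $B$ over it is at most $-(1+h)$. Each success lowers the running minimum by at least $1$. By the strong Markov property and scaling, the number $N$ of successes among the first $k$ intervals is binomial with parameters $k$ and $p=\PP[B_1\le-1]$. So
\[
\PP[N\le r]\le e^r\,\E[e^{-N}]=e^rq^k,\qquad q=1-p+p/e.
\]
If $N>r$, then $m_B(0,\tau_k)<-r$, so only the first $k$ intervals contribute to $D_B(0;h,r)$. Each of them meets at most $3(1+h)^2$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-coupling}]
We use the following form of~\cite[Theorem 1.3]{Zai98}. Let $S$ be a walk in $\R^2$ with centered i.i.d.\ increments having an exponential moment and nondegenerate covariance. There are $b,c>0$ such that for each $n\ge2$, one can couple $S$ with a Brownian motion $W$ of the same covariance so that
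\[
\E\Big[\exp\Big(c\max_{0\le k\le n}|S_k-W_k|\Big)\Big]\le n^b.
\]

Write $(X,B)$ for either $(\cL,L)$ or $(\cR,R)$, and $\sigma_X^2$ for the variance of $X_1$. Apply the theorem to $(\cL/\sigma_\cL,\cR/\sigma_\cR)$, independently in the two time directions. By Markov's inequality and the Gaussian tail bound, with probability $1-O(n^{-A})$ the oscillation of $B$ on each step in $I$ is at most $\ell$, and on $[-n-1,n]$ we have
\begin{equation}\label{eqn-close}
|X-\sigma_XB|=O(\ell),\qquad\text{hence}\qquad|d_X-\sigma_Xd_B|=O(\ell).
\end{equation}
Next apply Lemma~\ref{lem-bm} with $h\in\{0,r\}$ and $k$ a large multiple of $r$, and sum over $i\in I$ and integers $r\ge\ell$. With probability $1-O(n^{-A})$,
\begin{equation}\label{eqn-D}
\#D_B(i;0,r)=O(r)\quad\text{and}\quad\#D_B(i;r,r)=O(r^3)\qquad\text{for all }i\in I,\ r\ge\ell .
\end{equation}
We work on these events. By~\eqref{eqn-close}, it suffices to prove (b)--(d) with $d_B$ in place of $d_X$. Write $\mu_k=m_B(k-1,k)$.

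\medskip\noindent\textit{Proof of (a).}
By~\eqref{eqn-close} and the oscillation bound, the increments of $X$ over steps in $I$ are $O(\ell)$. This is the first claim.

For the second, fix an integer $s$ and list the integers $t\ge s$ with $d_X(s,t)=0$. These are stopping times, and the list ends as soon as one of them is followed by a negative increment. Its length therefore has a geometric tail. By a union bound over $s$, with probability $1-O(n^{-A})$ every site contains $O(\ell)$ integers of $[-n-1,n]$. Each such integer belongs to two steps. Any other step in $I$ which visits the site crosses its height strictly, so it is the first or the last step to visit the site.

\medskip\noindent\textit{Proof of (b).}
If $d_B(i,j)\le r$, then $j\in D_B(i;r,r)$. Now use~\eqref{eqn-D}.

\medskip\noindent\textit{Proof of (c).}
Suppose that $i<j$ satisfy~\eqref{eqn-adj} for $B$. Then $m_B(i,j)=\mu_j$, and
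\[
B_i\le\mu_i+\ell\le B_{j-1}+\ell\le\mu_j+2\ell .
\]
Hence $d_B(i,j)\le3\ell$. A time at which $\mu_j$ is attained shows that $j\in D_B(i;0,2\ell)$, a set of size $O(\ell)$.

\medskip\noindent\textit{Proof of (d).}
By symmetry and the triangle inequality we may assume $i<j$. Let $P$ be the set of integers $k\in[i,j]$ such that
\[
\mu_k=\min(\mu_i,\dots,\mu_k)\qquad\text{or}\qquad\mu_k=\min(\mu_k,\dots,\mu_j).
\]
It contains $i$ and $j$. We claim that successive elements $k<k'$ of $P$ are adjacent in $\cG$. This is clear if $k'=k+1$. Otherwise, let $u$ minimize $\mu_u$ over $k<u<k'$. Since $u\notin P$, values smaller than $\mu_u$ occur on both sides of $u$ in $[i,j]$, necessarily in $[i,k]$ and in $[k',j]$. Each of the ranges $[i,k]$, $[k,j]$, $[i,k']$, $[k',j]$ thus contains such a value. So $\mu_k$ and $\mu_{k'}$ are less than $\mu_u=m_B(k,k'-1)$, which gives~\eqref{eqn-adj}.

Now let $k\in P\setminus\{i\}$, and let $t\in[k-1,k]$ attain $\mu_k$. For $s=i$ or $s=j$ we have $B_t=m_B(s,t)$, and so
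\[
d_B(s,t)=B_s-B_t\le B_s-m_B(i,j)\le r.
\]
Thus $k\in D_B(i;0,r)\cup D_B(j;0,r)$, which gives $\#P=O(r)$. Finally, $d_B(i,k)\le d_B(i,s)+d_B(s,t)+d_B(t,k)\le2r+2\ell$.
\end{proof}

\section{Combinatorial arguments}\label{sec-comb}

\subsection{The sewing procedures}\label{sec-sewing}

We recall the bijections in the notation of Section~\ref{sec-coupling}. Each of them maintains a \emph{frontier}, a bi-infinite simple path with a marked \emph{active edge}. The increments of $\cL$ and $\cR$ are the numbers of vertices added to, or removed from, its two sides next to the active edge. The two sides are thus stacks with heights $\cL$ and $\cR$, as in~\cite{She16}, and the entries of these stacks are our sites. At time $t$, the active edge $e_t$ joins $x_t$ to $y_t$, and the two sides are the ancestral lines of $x_t$ and $y_t$.

\paragraph{Spanning trees (case 1).}
In Mullin's bijection~\cite{Mul67,She16}, $\cT_\cL$ is the spanning tree of $M$ and $\cT_\cR$ is the dual tree. Each step sews a triangle whose corners are the three sites it visits. Call the two steps $t,t'$ which cross a given edge of $\cT_\cR$ \emph{partners}. Their triangles form a quadrilateral whose other diagonal $x_tx_{t'}$ is an edge of $M$. All edges of $M$ outside the spanning tree arise in this way.

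The map $M_n$ consists of the part of $\cT_\cL$ traversed by the steps in $I$, together with the edges $x_tx_{t'}$ for partners $t,t'\in I$. We set $K_t=\{x_t,x_{t'}\}$ if $t$ has a partner $t'\in I$, and $K_t=\{x_{t-1},x_t\}$ otherwise. Either way, $K_t$ contains $x_{t-1}$ and $x_t$.

\paragraph{The UIPT (case 2).}
In the bijection of~\cite{Ber07,BHS23}, a step $t$ with increment $(1,0)$ or $(0,1)$ sews a triangle. Its sides are $e_{t-1}$, $e_t$ and the tree edge crossed by the step. A step with increment $(-1,-1)$ sews no face. Of the two tree edges it crosses, the older is glued to $e_{t-1}$ and the newer becomes $e_t$. This identifies $y_{t-1}$ with $x_t$, or $x_{t-1}$ with $y_t$. The resulting map is the UIPT~\cite[Theorem 2.21]{BHS23}, and $t\mapsto e_t$ lists its edges without repetition.

\paragraph{Bipolar orientations and Schnyder woods (cases 3--5).}
In the bijection of~\cite[Section 2.2]{KMSW19}, with the coordinates exchanged, a step $t$ with increment $(i,-j)$ sews a face of degree $i+j+2$. The face is bounded by $e_{t-1}$, $e_t$ and the $i+j$ tree edges crossed by the step. A step with increment $(-1,1)$ moves the active edge one place along the frontier. This identifies $x_{t-1}$, which leaves the first stack, with $y_t$, which enters the second.

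In case 5 one then adds chords. Inside each face, the non-polar vertices on one side are joined to those on the other. This produces the wooded triangulation~\cite[Proposition 7.1]{FFNO11}.

\paragraph{The map $M_n$ in cases 2--5.}
Start from the frontier at time $-n-1$ and perform the steps in $I$. The map $M_n$ consists of the faces sewn, with their chords in case 5, and the edges $e_{-n-1},\dots,e_n$. Its vertices are the sites visited by steps in $I$, modulo the identifications made by steps in $I$. We let $K_t$ be the set of classes of the sites visited by step $t$. So $K_t$ is the vertex set either of a face, or of the two edges $e_{t-1},e_t$, which then share an endpoint.

\medskip
In all five cases the root vertex is an endpoint of $e_{-1}$ or $e_0$ and lies in $K_0$. The definitions also show that
\begin{equation}\label{eqn-cells}
\text{every cell is connected in $M_n$, and every edge of $M_n$ has both ends in some cell.}
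\end{equation}

\begin{remark}\label{rem-conventions}
In~\cite[Section 3]{GHS20}, $\phi_n(v)$ is always a step which visits a site representing $v$, and $\psi_n(t)$ is always represented by a site visited by step $t$. So these functions are admissible.

The graph $M_n$ there can differ from ours in the two extreme active edges. In case 2, its edge list omits $e_n$ when $e_n$ borders no triangle sewn in $I$. We keep this edge, since one of its endpoints would otherwise be isolated. In cases 3--5, each of $e_{-n-1}$ and $e_n$ is omitted when it borders no face sewn in $I$. It is then a pendant edge of our $M_n$, whose leaf $y_{-n-1}$ or $x_n$ is omitted too. Our theorems pass to this smaller graph: extend $\phi_n$ admissibly to the leaves, and erase loops from the paths in $M_n$, so that they avoid the leaves.
\end{remark}

\subsection{Three properties of the cells}

Call two steps \emph{linked} if they visit a common site. For a vertex $v$ of $M_n$, and a site $\xi$ visited by some step in $I$, let
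\[
T(v):=\{t\in I:v\in K_t\},\qquad U(\xi):=\bigcup\{K_t:t\in I\text{ visits }\xi\}.
\]

\begin{lem}\label{lem-cells}
With probability $1-O(n^{-A})$, the following holds for all $t$, $v$ and $\xi$.
\begin{enumerate}[label=(\roman*)]
\item $\#K_t=O(\ell)$ and $\#T(v)=O(\ell)$.
\item Any two elements of $T(v)$ are joined by a chain of linked steps within $T(v)$.
\item Any two vertices of $U(\xi)$ are joined by a path of length $O(\ell)$ in $M_n$ which stays in $U(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume Proposition~\ref{prop-coupling}(a), which gives $\#K_t=O(\ell)$. Unless we are in case 1 and $\xi\in\cT_\cR$, every cell in the union $U(\xi)$ contains the vertex represented by $\xi$. Then (iii) follows from~\eqref{eqn-cells}. We now check the remaining claims.

\medskip\noindent\textit{Case 1.}
The set $T(v)$ consists of the steps in $I$ which visit $v$, and their partners in $I$. Partners are linked, so (i) and (ii) follow.

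Let $\xi\in\cT_\cR$, and let $s<t$ be successive steps in $I$ which visit $\xi$. If $t=s+1$, then $K_s$ and $K_t$ share $x_s$. Otherwise the contour leaves $\xi$ at step $s$ and first returns at step $t$. In a tree it must return along the same edge, so $s$ and $t$ are partners and $K_s=K_t$. Hence $U(\xi)$ is connected. It has $O(\ell)$ vertices, which gives (iii).

\medskip\noindent\textit{Cases 2--5.}
The set $T(v)$ consists of the steps in $I$ which visit a site of the class $v$. The steps visiting any one site are pairwise linked. Moreover, a step which identifies two sites visits both of them. This gives (ii).

It remains to bound $\#T(v)$. In cases 3--5, a site of $\cT_\cL$ takes part in an identification only when it leaves its stack, and a site of $\cT_\cR$ only when it enters its stack. So $v$ consists of at most two sites, and $\#T(v)=O(\ell)$.

In case 2, $t\in T(v)$ means that $v$ is an endpoint of $e_{t-1}$ or $e_t$. So $\#T(v)$ is at most twice the degree of the corresponding vertex of $M$. By stationarity of the increments, $M$ rooted at any fixed $e_t$ is a UIPT. The degree of either endpoint of the root edge of the type II UIPT has an exponential tail~\cite[Lemma 4.2]{AS03}. A union bound over $-n-1\le t\le n$ finishes the proof.
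\end{proof}

\subsection{Proof of the coupling theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-paths}]
We work on the events of Proposition~\ref{prop-coupling} and Lemma~\ref{lem-cells}, and refer to their conclusions as (a)--(d) and (i)--(iii).

\medskip\noindent\textit{Proof of condition 1.}
If $s,t\in I$ are linked through a site of $\cT_X$, then $d_X(s,t)=O(\ell)$ by (a). So by (d), they are joined in $\cG_n$ by a path of length $O(\ell)$ which stays within $d_X$-distance $O(\ell)$ of $s$.

Let $v,w$ be adjacent in $M_n$. By~\eqref{eqn-cells}, $T(v)$ meets $T(w)$. By (i) and (ii), there is a chain of $O(\ell)$ linked steps in $T(v)\cup T(w)$ from $\phi(v)$ to $\phi(w)$. Replacing each link by a path as above gives a path of length $O(\ell^2)$.

Suppose that this path contains a given $i\in I$. Then some $t\in T(v)\cup T(w)$ is within distance $O(\ell)$ of $i$ for $d_\cL$ or $d_\cR$. By (b) there are $O(\ell^3)$ choices for $t$. One of $v,w$ lies in $K_t$, which gives $O(\ell)$ choices. The other shares a cell with it, which gives $O(\ell^2)$ choices by (i). So $i$ lies on $O(\ell^6)$ of the paths.

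\medskip\noindent\textit{Proof of condition 2.}
Let $i<j$ be adjacent in $\cG_n$. By (c), there is $X\in\{\cL,\cR\}$ for which the geodesic $\xi_0,\dots,\xi_k$ in $\cT_X$, from the site containing $i$ to the site containing $j$, has length $k=O(\ell)$. Each edge of this geodesic is crossed by one of the steps $i+1,\dots,j$, so successive sets $U(\xi_u)$ intersect. Also $\psi(i)\in U(\xi_0)$ and $\psi(j)\in U(\xi_k)$. By (iii), there is a path of length $O(\ell^2)$ from $\psi(i)$ to $\psi(j)$ in the union of these sets.

Suppose that this path contains a given vertex $v$. Then some $t\in T(v)$ visits some $\xi_u$, and $d_X(t,i)=O(\ell)$ by (a). There are $O(\ell)$ choices for $t$ by (i), then $O(\ell^3)$ choices for $i$ by (b), then $O(\ell)$ choices for $j$ by (c). So $v$ lies on $O(\ell^5)$ of the paths.

\medskip\noindent\textit{Proof of condition 3.}
The vertices $v$ and $\psi(\phi(v))$ lie in the cell $K_{\phi(v)}$, which is connected and has size $O(\ell)$. The steps $i$ and $\phi(\psi(i))$ lie in $T(\psi(i))$. By the chaining used for condition 1, every set $T(v)$ has diameter $O(\ell^2)$ in $\cG_n$.
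\end{proof}

\subsection{Proof of the volume comparison}\label{sec-balls}

\begin{proof}[Proof of Corollary~\ref{cor-balls}]
We may assume that $r$ is large. We need one estimate for the mated-CRT map~\cite[Corollary 3.2]{GHS19}: there is an integer $p=p(A,\gamma)\ge1$ such that, with $N=r^p$, we have $\mathcal B_{r^2}(0;\cG)\subset[-N,N]$ with probability $1-O(r^{-A})$. Use the coupling above with $n=\lceil N^4r^{2A}\rceil$, so that $\ell=O(\log r)$. Choose admissible $\phi,\psi$ with $\phi(\rt)=0$ and $\psi(0)=\rt$.

By the reflection principle, with probability $1-O(r^{-A})$ each of $L,R$ goes below $-N^2$ in both $[-n,0]$ and $[0,n]$. We work on the intersection of all these events. On $[-N-1,N]$ we have $|\cZ|=O(N\ell)$ by (a). So by~\eqref{eqn-close}, each coordinate of $\cZ$ goes below its minimum over $[-N-1,N]$ on both sides of that interval, within $[-n,n]$. Hence a site visited by a step in $[-N,N]$ is visited only by steps in $I$.

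Let $v\in\mathcal B_r(\rt;M_n)$. Since $\phi$ is $O(\ell^2)$-Lipschitz and $T(v)$ has diameter $O(\ell^2)$, we have $T(v)\subset\mathcal B_{r^2}(0;\cG)\subset[-N,N]$. Thus no step outside $I$ is linked to a step in $T(v)$. In particular, no such step attaches an edge to $v$ or identifies $v$ with another vertex. It follows that $\#\mathcal B_r(\rt;M)=\#\mathcal B_r(\rt;M_n)$.

If $C$ is large, then $\phi$ maps $\mathcal B_r(\rt;M_n)$ into $\mathcal B_{ar}(0;\cG)$, and $\psi$ maps $\mathcal B_{r/a}(0;\cG)=\mathcal B_{r/a}(0;\cG_n)$ into $\mathcal B_r(\rt;M_n)$. By (i), the fibers of both functions have size $O(\ell)$. This gives the two inequalities.
\end{proof}

\section{Open questions}

One of the two factors of $\log n$ in Theorem~\ref{thm-rough} comes from the strong coupling. The other comes from passing around a vertex or a face, and in cases 3--5 it can be removed. In those cases a vertex consists of at most two sites, so the chains in Section~\ref{sec-proof} need only a bounded number of links. Also, every tree edge crossed by a step in $I$ is an edge of $M_n$, so the paths in condition 2 can follow the tree geodesic itself. For the UIPT, a vertex can consist of arbitrarily many sites, and we do not know the answer to the following.

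\begin{ques}
Does Theorem~\ref{thm-rough} hold for the UIPT with $\log n$ in place of $(\log n)^2$?
\end{ques}

\end{document}
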